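\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sph}{\mathbf{S}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\begin{document}

\title[A short proof for curves of constant torsion]{A short proof of the $h$-principle\\ for curves and knots of constant torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghomi and Raffaelli showed that space curves admit $\Cc^1$-approximations of constant torsion, with tangency at finitely many given points. We derive their theorem from one explicit formula and Brouwer's fixed point theorem, without gluing or convex geometry. The argument applies to $\Cc^1$ curves and produces real analytic ones. Hence every isotopy class of knots has an analytic representative of constant torsion.
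\end{abstract}

\maketitle

\section{Introduction}

The study of curves of constant torsion goes back at least to Koenigs \cite{koenigs}. Closed examples appear in \cite{weiner,bates-melko}, and knotted ones in \cite{calini-ivey}. Ghomi and Raffaelli \cite[Thm.~1.1]{GR-torsion} proved that these curves are in fact $\Cc^1$-dense, and so realize all knot types. We give a simpler proof of their theorem, which also weakens its hypotheses and strengthens its conclusion.

Throughout, $\Gamma$ is either $[a,b]$ or the circle $\R/((b-a)\Z)$, and $|\Gamma|\coloneqq b-a$. For maps $g\colon\Gamma\to\R^3$ we write $|g|_0\coloneqq\max|g|$ and $|g|_1\coloneqq|g|_0+|g'|_0$. A unit speed curve $f\colon\Gamma\to\R^3$ has \emph{tantrix} $T\coloneqq f'\colon\Gamma\to\Sph^2$. Its \emph{curvature} and \emph{torsion}, where defined, are $\kappa\coloneqq|T'|$ and $\tau\coloneqq\det(T,T',T'')/|T'|^2$. Given a nonempty finite set of points $p_i\in\Gamma$, let $I_j$ be the open arcs of $\Gamma$ which run from one of these points to the next. On a circle, these are all the components of the complement of the points.

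\begin{theorem}\label{thm:main}
Let $f\colon\Gamma\to\R^3$ be a unit speed $\Cc^1$ curve whose tantrix is nonconstant on each arc $I_j$. Then for every $\epsilon>0$ there is a real analytic unit speed curve $\tilde f\colon\Gamma\to\R^3$, with positive curvature and constant positive torsion, such that
$$
|\tilde f-f|_1\leq\epsilon,\qquad \tilde f(p_i)=f(p_i),\qquad \tilde f'(p_i)=f'(p_i)\quad\text{for all $i$}.
$$
\end{theorem}

In \cite{GR-torsion} the curve $f$ is $\Cc^{\alpha}$, $\alpha\geq4$, with $\kappa$, $\tau>0$, and $\tilde f$ is $\Cc^{\alpha-1}$. Theorem~\ref{thm:main} contains that result, since $\kappa>0$ makes $T$ nonconstant on every arc. The hypothesis on the arcs $I_j$ is also necessary: if $f$ is straight on $I_j$, then so is any unit speed curve which agrees with $f$ at both ends of $I_j$.

For $\epsilon<1$ the curves $(1-s)f+s\tilde f$, $0\leq s\leq 1$, are immersed, so the theorem is a $\Cc^1$-dense $h$-principle in the sense of Gromov \cite{gromov}. If $f$ is embedded, then so are these curves for small $\epsilon$, because embeddings form a $\Cc^1$-open set. Any knot acquires unit speed after a dilation and a reparametrization, and the tantrix of a closed curve is never constant. So the case of a single point $p_1$ gives:

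\begin{corollary}
Any $\Cc^1$ knot in $\R^3$ can be deformed, through $\Cc^1$ embeddings, into a real analytic knot of positive curvature and constant torsion.
\end{corollary}

The proof in \cite{GR-torsion} develops a method of Ghomi \cite{ghomi} for constant curvature. It cuts $T$ into short pieces and splices loops into each of them. The positions and lengths of the loops come from theorems of Steinitz, Carath\'eodory, and Kalman. The pieces are then given a common torsion and glued back together. We keep three ideas from that proof: to work with the tantrix, to make the torsion constant by reparametrizing it, and to finish with a topological argument on a finite dimensional family of curves. But we never cut $T$. Instead we coil all of it at once (Proposition~\ref{prop:coil}), with no regard to the points $p_i$. The resulting errors, in position and in direction, are small, and one fixed point argument removes them all. For this we only need a certain linear map to be onto (Lemma~\ref{lem:onto}).

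The coil is a spherical form of Nash's twist \cite{nash}, and of the ``phone wire'' curves used in the study of locally convex curves, see \cite{little} and \cite[Sec.~6]{saldanha}. Wasem \cite{wasem} prescribed curvature by iterating explicit corrugations. Building a family which controls the integrals first, and approximating it afterwards, is the scheme of the period dominating sprays of Alarc\'on and Forstneri\v{c} \cite{AF}; a similar scheme is used for curvature in \cite{GR-curvature}. No result from these papers is needed below. Beyond calculus, we use only the approximation theorem of Weierstrass and the fixed point theorem of Brouwer.

\begin{note}
Theorem~\ref{thm:main} remains true with constant curvature in place of constant torsion. The speed $|S'|$ of a spherical curve also obeys the rule \eqref{eq:chain} below, and equals $\lambda\sin r+O(1)$ for the coil \eqref{eq:coil}. So it may be used instead of $\tau[S]$ in Section~\ref{sec:coil}, and the rest of the proof is unchanged.
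\end{note}

\section{Coiling the Tantrix}\label{sec:coil}

For a smooth immersion $S\colon\Gamma\to\Sph^2$ set
$$
\tau[S]\coloneqq\frac{\det(S,S',S'')}{|S'|^2}.
$$
Any primitive of $S$ is a unit speed curve with curvature $|S'|>0$ and torsion $\tau[S]$. If $\phi$ is an increasing diffeomorphism of $\Gamma$, then the chain rule gives
\begin{equation}\label{eq:chain}
\tau[S\circ\phi]=(\tau[S]\circ\phi)\,\phi'.
\end{equation}
So a positive $\tau[S]$ can be made constant by a change of parameter, as in \cite[Lem.~2.1]{GR-torsion}. We will see that for a fast coil this change is close to the identity.

Let $D$ be a closed ball centered at the origin of a Euclidean space. A family of maps $T_x\colon\Gamma\to\R^3$, $x\in D$, is \emph{analytic} if $T_x(t)$ is real analytic in $(x,t)$.

\begin{proposition}\label{prop:coil}
Let $T_x\colon\Gamma\to\Sph^2$, $x\in D$, be an analytic family with $\langle T_x,T_0\rangle>0$, and let $0<\delta<1$. Then there is an analytic family of immersions $\tilde T_x\colon\Gamma\to\Sph^2$ such that, for each $x\in D$, $|\tilde T_x-T_x|_0\leq\delta$ and $\tau[\tilde T_x]$ is a positive constant $c(x)$.
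\end{proposition}

\begin{proof}
Since $T_0$ has finite length, it misses some pair of points $\pm e\in\Sph^2$. The field $E\coloneqq e\times T_0$ never vanishes and is orthogonal to $T_0$, so it is nowhere parallel to $T_x$. Thus $P_x\coloneqq E\times T_x/|E\times T_x|$ is an analytic family of unit fields orthogonal to $T_x$. For a large integer multiple $\lambda$ of $2\pi/|\Gamma|$, let
$$
U\coloneqq\cos(\lambda t)\,P_x+\sin(\lambda t)\,T_x\times P_x,\qquad V\coloneqq T_x\times U.
$$
Then $(T_x,U,V)$ is a positive orthonormal frame on $\Gamma$. Fix $r\in(0,\delta)$, and define the \emph{coil} $S_x\colon\Gamma\to\Sph^2$ by
\begin{equation}\label{eq:coil}
S_x\coloneqq(\cos r)\,T_x+(\sin r)\,U.
\end{equation}
It satisfies $|S_x-T_x|_0\leq r$. As $\lambda\to\infty$ we have, uniformly on $D\times\Gamma$,
$$
S_x'=(\lambda\sin r)\,V+O(1),\qquad S_x''=-(\lambda^2\sin r)\,U+O(\lambda).
$$
So $S_x$ is immersed for large $\lambda$, and since $\det(S_x,V,-U)=\cos r$,
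\begin{equation}\label{eq:tau}
\tau[S_x]=\frac{\lambda^3\sin^2r\cos r+O(\lambda^2)}{\lambda^2\sin^2r+O(\lambda)}=\lambda\cos r+O(1).
\end{equation}
Let $c(x)>0$ be the mean value of $\tau[S_x]$ over $\Gamma$, and put
$$
\psi_x(t)\coloneqq a+\frac{1}{c(x)}\int_a^t\tau[S_x].
$$
Then $\psi_x$ fixes $a$ and $b$, its derivative is periodic if $\Gamma$ is a circle, and $\psi_x'=1+O(1/\lambda)$ by \eqref{eq:tau}. Hence $\psi_x$ is a diffeomorphism of $\Gamma$ which moves points by $O(1/\lambda)$. The same then holds for its inverse $\phi_x$, which is analytic in $(x,t)$ by the inverse function theorem. Set $\tilde T_x\coloneqq S_x\circ\phi_x$. Since $\phi_x'=c(x)/(\tau[S_x]\circ\phi_x)$, we get $\tau[\tilde T_x]=c(x)$ from \eqref{eq:chain}. Moreover
$$
|\tilde T_x-T_x|_0\leq|S_x-T_x|_0+|T_x\circ\phi_x-T_x|_0\leq r+O(1/\lambda),
$$
which is less than $\delta$ once $\lambda$ is large.
\end{proof}

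\section{Restoring the Tangencies}\label{sec:tangency}

Let $T=f'$ be the tantrix of the curve in Theorem~\ref{thm:main}. The conditions at the points $p_i$ are recorded by the bounded linear map
$$
L\colon\Cc^0(\Gamma,\R^3)\to W\coloneqq\prod_i T(p_i)^\perp\times\prod_j\R^3,
\qquad
Lu\coloneqq\Big(T(p_i)\times u(p_i),\ \int_{I_j}u\Big)_{i,j}.
$$
Let $X\subset\Cc^0(\Gamma,\R^3)$ consist of the fields which are everywhere orthogonal to $T$.

\begin{lemma}\label{lem:onto}
$L(X)=W$.
\end{lemma}

\begin{proof}
Suppose that $(v_i,w_j)_{i,j}\in W$ is orthogonal to $L(X)$. Fix $j$, and let $\eta\colon\Gamma\to\R$ be continuous, positive on $I_j$, and zero elsewhere. Testing with $u\coloneqq\eta\,(w_j-\langle w_j,T\rangle T)\in X$ gives
$$
0=\int_{I_j}\langle w_j,u\rangle=\int_{I_j}\eta\,|w_j\times T|^2.
$$
So $w_j\times T=0$ on $I_j$. As $T$ is a continuous nonconstant unit field on $I_j$, it follows that $w_j=0$. Now test with $u\coloneqq z\times T\in X$, where $z$ is any continuous field with $z(p_i)=v_i$ for all $i$. Since $T(p_i)\times u(p_i)=v_i$, this gives $\sum_i|v_i|^2=0$.
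\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_k$ be orthonormal coordinates on $W$. By Lemma~\ref{lem:onto} there are fields $u_k\in X$ such that $u_x\coloneqq\sum_kx_ku_k$ satisfies $Lu_x=x$ for all $x\in W$. Let $D\subset W$ be the closed ball of small radius $\rho$ about the origin. The estimates below are uniform on $D\times\Gamma$, with constants independent of $\rho$.

Since $u_x$ is orthogonal to $T$, we have $|T+u_x|=\sqrt{1+|u_x|^2}=1+O(\rho^2)$. In the sum $T+\sum_kx_ku_k$, replace $T$ and each $u_k$ by a polynomial map (trigonometric, if $\Gamma$ is a circle) which is uniformly within $\rho^2$ of it. This gives an analytic family $A_x=T+u_x+O(\rho^2)$, with $|A_x|=1+O(\rho^2)$. So for small $\rho$ the spherical curves $T_x\coloneqq A_x/|A_x|$ form an analytic family with $T_x=T+u_x+O(\rho^2)$, and in particular $\langle T_x,T_0\rangle>0$. Proposition~\ref{prop:coil}, with $\delta\coloneqq\rho^2$, now yields an analytic family of immersions $\tilde T_x\colon\Gamma\to\Sph^2$ such that each $\tau[\tilde T_x]$ is a positive constant and
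\begin{equation}\label{eq:close}
\tilde T_x=T+u_x+O(\rho^2).
\end{equation}

Consider the continuous map $F\colon D\to W$ given by
$$
F(x)\coloneqq x-L(\tilde T_x-T)=L(T+u_x-\tilde T_x).
$$
By \eqref{eq:close}, $F(x)=O(\rho^2)$. So $F(D)\subset D$ for small $\rho$, and $F$ has a fixed point $x$ by Brouwer's theorem. For $\tilde T\coloneqq\tilde T_x$ this means that $L\tilde T=LT$, that is,
$$
\tilde T(p_i)=\pm T(p_i)\qquad\text{and}\qquad\int_{I_j}\tilde T=\int_{I_j}T
$$
for all $i$ and $j$. The signs are positive, because $|\tilde T-T|_0=O(\rho)$ by \eqref{eq:close}. Set
$$
\tilde f(t)\coloneqq f(p_1)+\int_{p_1}^t\tilde T.
$$
The equality of the integrals shows that $\tilde f$ closes up when $\Gamma$ is a circle, and that $\tilde f(p_i)=f(p_i)$. Since $\tilde f'=\tilde T$, the curve $\tilde f$ is analytic, has unit speed, positive curvature and constant positive torsion, and satisfies $\tilde f'(p_i)=f'(p_i)$. Lastly $|\tilde f-f|_1\leq(1+|\Gamma|)\,|\tilde T-T|_0=O(\rho)$, which is at most $\epsilon$ for small $\rho$.
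\end{proof}

\begin{note}
The argument in \cite{GR-torsion} also allows the torsion to be any sufficiently large number $c_*$. We recover this by adding one variable. Fix $\rho$ as above, and let $s\coloneqq\cos r$ range over a nondegenerate closed interval $J\subset(\cos\delta,1)$ with midpoint $s_0$. The estimates of Section~\ref{sec:coil} are uniform in $s$, and $c$, $F$ become continuous functions on $D\times J$. Choose the multiple $\lambda$ of $2\pi/|\Gamma|$ nearest to $c_*/s_0$. Then by \eqref{eq:tau},
$$
G(x,s)\coloneqq s+\frac{c_*-c(x,s)}{\lambda}=s_0+O(1/\lambda).
$$
So for large $c_*$ the map $(F,G)$ sends $D\times J$ into itself. At a fixed point, $L\tilde T=LT$ and $c=c_*$.
\end{note}

\end{document}
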